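\documentclass[reqno, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{Monochromatic progressions with a prescribed $\ell_1$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $d \geq 24k$ is even and $n$ is sufficiently large, then every $k$-colouring of $\ZZ^n$ contains a monochromatic three-term arithmetic progression whose common difference has $\ell_1$ norm exactly $d$. The linear dependence on $k$ is best possible. We also determine, for progressions of any length, which additive measures of size can be prescribed in this way. This answers two questions of Ivan, Leader and Walters.
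\end{abstract}

\maketitle

\section{Introduction}

An \emph{$m$-term progression} in $\ZZ^n$ is a sequence $x, x+v, \dots, x+(m-1)v$ with $v \neq 0$ and we call $v$ its \emph{difference}. By van der Waerden's theorem, every finite colouring of $\ZZ^n$ contains a monochromatic $m$-term progression. We will be concerned with whether, once the dimension is large, the norm of the difference can be fixed before the colouring is chosen.

For the Euclidean norm, it cannot. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS} showed that four colours, arranged in concentric shells, are enough to avoid all three-term progressions with a given value of $\|v\|_2$ in any dimension. For the maximum norm, it can: as observed by Kupavskii and Sagdeev~\cite{KS}, the Hales--Jewett theorem gives monochromatic progressions with $\|v\|_\infty = 1$. There is also a density theorem of Cook, Magyar and Pramanik~\cite{CMP}, which finds three-term progressions with every sufficiently large value of $\|v\|_p$ in dense measurable subsets of $\RR^n$, provided $1 < p < \infty$, $p \neq 2$ and $n$ is large.

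The $\ell_1$ norm, which none of these results covers, was singled out by Ivan, Leader and Walters~\cite{ILW} in their work on the block sets conjecture of Leader, Russell and Walters~\cite{LRW}. They asked~\cite[Question~5]{ILW} whether for every $k$ there are $d$ and $n$ such that every $k$-colouring of $\ZZ^n$ contains a monochromatic three-term progression with $\|v\|_1 = d$. As they point out, the difficulty lies in the linear constraint, since it is easy to find three points of one colour with pairwise distances $d$, $d$ and $2d$. Our first result gives a positive answer and determines the least possible $d$ up to a constant factor.

\begin{theorem} \label{thm:three}
Let $k \geq 2$ and $d$ be natural numbers. If $d$ is even and $d \geq 24k$, then there exists $n$ such that every $k$-colouring of $\ZZ^n$ contains a monochromatic three-term progression with $\|v\|_1 = d$. If $d$ is odd or $d < (k-1)/2$, then there is no such $n$.
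\end{theorem}

Our second result deals with longer progressions and explains why the $\ell_1$ and $\ell_2$ norms behave differently. By a \emph{gauge}, we mean an even function $f : \ZZ \to \ZZ$ with $0 = f(0) < f(1) \leq f(2) \leq \cdots$ and we write $|v|_f = \sum_i f(v_i)$. We say that $f$ is \emph{$m$-Ramsey} if for every $k$ there are $d$ and $n$ such that every $k$-colouring of $\ZZ^n$ contains a monochromatic $m$-term progression with $|v|_f = d$.

\begin{theorem} \label{thm:gauge}
For $m \geq 3$, a gauge $f$ is $m$-Ramsey if and only if there is no even integer $p$ with $2 \leq p < m$ such that $f(t) = \Theta(t^p)$ as $t \to \infty$.
\end{theorem}

For instance, $|t|$ is $m$-Ramsey for every $m$, as is $\lceil t^2 \log (2+|t|) \rceil$. Ivan, Leader and Walters also posed a much more general question~\cite[Question~6]{ILW}, asking for a monochromatic translate of the ball $\{\sum_i \lambda_i u_i : \lambda_i \in \ZZ, \ \sum_i |\lambda_i| \leq r\}$, where $u_1, \dots, u_t$ have disjoint supports and the same prescribed $\ell_1$ norm. Theorem~\ref{thm:gauge} settles this as well.

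\begin{cor} \label{cor:ball}
For all natural numbers $r$, $t$ and $k$, there are natural numbers $d$ and $n$ such that every $k$-colouring of $\ZZ^n$ contains a monochromatic set of the form
$$\{x + \lambda_1 u_1 + \dots + \lambda_t u_t : \lambda_i \in \ZZ, \ |\lambda_i| \leq r\},$$
where $u_1, \dots, u_t \in \ZZ^n$ have disjoint supports and $\|u_i\|_1 = d$ for all $i$.
\end{cor}

The work closest to ours in method is the recent classification of Euclidean Ramsey sets by OpenAI~\cite{OAI}. That theorem does not apply here, since three collinear points are not Euclidean Ramsey, but we borrow three ideas from its proof: passing to a free group by means of ultrafilters, using products with the same value but different weights to compensate for the unknown number of active coordinates in a Hales--Jewett line, and building such products by two rounds of averaging followed by a correction. We prove everything of this kind that we need. The sharp bound in Theorem~\ref{thm:three} uses only the first of these ideas. In place of the other two, we use the pigeonhole principle and an identity which turns tilings of a rectangle by squares into progressions. Our arguments give no explicit bound on $n$ and we do not attempt to optimise $d$ for longer progressions.

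\section{Proof of Theorem~\ref{thm:three}}

\subsection{The colouring}

If $d$ is odd, then colouring by the parity of the coordinate sum separates $x$ from $x+v$ whenever $\|v\|_1 = d$. Suppose instead that $d < (k-1)/2$, so that $2d+2 \leq k$. As in~\cite{EGMRSS}, we use concentric shells, colouring $x$ by the residue of $\lfloor \|x\|_2^2/d \rfloor$ modulo $2d+2$. If $v \in \ZZ^n$ has $\|v\|_1 = d$, then $d \leq \|v\|_2^2 \leq d^2$, so
$$\frac{\|x\|_2^2}{d} - 2\,\frac{\|x+v\|_2^2}{d} + \frac{\|x+2v\|_2^2}{d} = \frac{2\|v\|_2^2}{d} \in [2, 2d].$$
Rounding down the three fractions on the left changes this expression by less than $2$. The result lies in $(0, 2d+2)$, whereas for a monochromatic progression it would be a multiple of $2d+2$. This proves the second statement of the theorem.

\subsection{Passing to a free group} \label{sec:free}

Since it will be needed again later, we carry out this step for an arbitrary gauge $f$ and any $m \geq 3$. Let $F$ be the free group with a generator $h_a$ for each $a \in \ZZ$. We call the elements of $F^m$ \emph{tuples} and write $g(0), \dots, g(m-1)$ for the entries of a tuple $g$. Each $c \in F$ is identified with the \emph{constant} tuple $(c, \dots, c)$. For $a, b \in \ZZ$, let
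$$P(a,b) = (h_a, h_{a+b}, \dots, h_{a+(m-1)b}).$$
We say that a tuple \emph{has cost $w$} if it can be written as
$$c_0 P(a_1,b_1) c_1 \cdots P(a_s,b_s) c_s$$
with $s \geq 0$, $c_0, \dots, c_s \in F$ and $f(b_1) + \dots + f(b_s) = w$. Costs add under multiplication and, importantly, one tuple may have several different costs.

\begin{lemma} \label{lem:transfer}
Let $d > 0$ and suppose that for every $k$-colouring of $F$ there is a tuple of cost $d$ whose entries all have the same colour. Then there exists $n$ such that every $k$-colouring of $\ZZ^n$ contains a monochromatic $m$-term progression with $|v|_f = d$.
\end{lemma}

\begin{proof}
Let $S$ be the disjoint union of the sets $\ZZ^n$, $n \geq 1$, viewed as a semigroup under concatenation. If the conclusion fails, then $S$ has a $k$-colouring with no monochromatic $m$-term progression satisfying $|v|_f = d$. We use two standard facts about the set $\beta S$ of ultrafilters on $S$ (see~\cite[Chapters~1, 2 and~4]{HS}). First, $\beta S$ is a semigroup containing $S$, in which $A \in pq$ if and only if $\{x : x^{-1}A \in q\} \in p$, where $x^{-1}A = \{y : xy \in A\}$. Second, there is an idempotent $e \in \beta S$ for which $e(\beta S)e$ is a group.

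Call $(p_0, \dots, p_{m-1}) \in (\beta S)^m$ \emph{$w$-good} if, for any sets $A_j \in p_j$, there are $n$ and $x, v \in \ZZ^n$ with $|v|_f = w$ and $x + jv \in A_j$ for all $j$. Taking $v = 0$ shows that $(p, \dots, p)$ is always $0$-good. Moreover, if $(p_j)$ is $w$-good and $(q_j)$ is $w'$-good, then $(p_jq_j)$ is $(w+w')$-good. Indeed, given $A_j \in p_jq_j$, we first choose $x$ and $v$ with $|v|_f = w$ and $(x+jv)^{-1}A_j \in q_j$ for all $j$, then choose $x'$ and $v'$ with $|v'|_f = w'$ and $x'+jv' \in (x+jv)^{-1}A_j$ for all $j$, and concatenate.

Let $\theta : F \to e(\beta S)e$ be the homomorphism sending $h_a$ to $eae$, where $a$ is regarded as a point of $\ZZ^1$. Applied entrywise, $\theta$ sends constants to $0$-good sequences and $P(a,b)$ to an $f(b)$-good sequence. It therefore sends every tuple of cost $d$ to a $d$-good sequence. Now give $c \in F$ the colour of the unique colour class of $S$ lying in $\theta(c)$ and take a monochromatic tuple of cost $d$. Choosing every $A_j$ to be the corresponding colour class gives a contradiction.
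\end{proof}

\subsection{Tiling by squares}

For the rest of this section, $m = 3$ and $f(t) = |t|$. For $g, g' \in F$, write $g \to_w g'$ if $(g,g,g')$ has cost $w$. This relation is preserved on multiplying $g$ and $g'$ by a common element of $F$ on either side. Also, $g \to_w g'$ and $g' \to_{w'} g''$ imply that $g \to_{w+w'} g''$, because
$$(g,g,g'') = (g,g,g')\,(g')^{-1}\,(g',g',g'').$$

Let $q(a,L) = h_a^{-1}h_{a+L}$, so that $q(a,L+L') = q(a,L)q(a+L,L')$. We say that the $L \times H$ \emph{rectangle has cost $w$} if
$$q(a,L) \to_w q(a+2H, L) \quad \text{for all } a \in \ZZ.$$
By the remarks above, costs add when two rectangles of the same height $H$ are placed side by side and when two rectangles of the same width $L$ are stacked. The point of the definition is that a square has a cost proportional to its side rather than its area.

\begin{lemma} \label{lem:square}
For every $b \geq 1$, the $b \times b$ square has cost $2b$. The $2 \times 2$ square has each of the costs $4$, $6$ and $8$.
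\end{lemma}

\begin{proof}
Checking each entry in turn, we find that
\begin{equation} \label{eq:square}
h_{a+2b}^{-1}\, P(a+b,b)\, h_{a+b}^{-1}\, P(a+2b,-b) = \big(1,\ 1,\ q(a+2b,b)\,q(a,b)^{-1}\big).
\end{equation}
Multiplying on the right by $q(a,b)$ gives the first statement. Hence, the $2 \times 2$ square has cost $4$ and, being made of four unit squares, cost $8$. To obtain cost $6$ from~\eqref{eq:square}, it is enough to show that every $P(a,2)$ has cost $4$. This follows from the identity
$$P(a,2) = P(a+1,1)\, h_{a+1}^{-1}\, P(a,1)\, \big(1,\ 1,\ q(a+1,1)^{-1}q(a+3,1)\big),$$
in which the last factor has cost $2$, since $q(a+1,1) \to_2 q(a+3,1)$.
\end{proof}

\begin{lemma} \label{lem:rect}
If $L \geq 2$ and $H \geq 1$, then every even number in $[4L+12H-8,\, 8LH]$ is a cost of the $2L \times 2H$ rectangle.
\end{lemma}

\begin{proof}
For $2 \leq i \leq L$, cut the rectangle into two pieces of widths $2i$ and $2(L-i)$. The first consists of $iH$ squares of side $2$, so it has every even cost from $4iH$ to $8iH$. We tile the second by repeatedly removing a largest square from one end, as in Euclid's algorithm. For an $A \times B$ rectangle, a simple induction shows that the sides of the squares removed sum to $A+B-\gcd(A,B)$. By Lemma~\ref{lem:square}, the second piece therefore has an even cost between $4(L-i)$ and $4(L-i+H)$, this cost being $0$ when $i = L$. The whole rectangle thus has every even cost in
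$$I_i = [\,4L+4H+4i(H-1),\ 4L+4i(2H-1)\,].$$
Since $2H-1 \leq iH$, the interval $I_{i+1}$ begins no later than $I_i$ ends. Finally, $I_2$ begins at $4L+12H-8$ and $I_L$ ends at $8LH$.
\end{proof}

To finish the proof of Theorem~\ref{thm:three}, let $d \geq 24k$ be even and set $L = \lceil d/8 \rceil$. For all $1 \leq H \leq k$,
$$4L+12H-8 < d/2 + 12k \leq d \leq 8LH,$$
so the $2L \times 2H$ rectangle has cost $d$. The elements $z_i = q(4i, 2L)$ therefore satisfy $z_i \to_d z_j$ whenever $0 \leq i < j \leq k$. In any $k$-colouring of $F$, there are such $i$ and $j$ for which $z_i$ and $z_j$ have the same colour. Then $(z_i, z_i, z_j)$ is a monochromatic tuple of cost $d$ and Lemma~\ref{lem:transfer} applies.

\section{Proof of Theorem~\ref{thm:gauge}}

\subsection{The colouring}

Suppose that $f(t) = \Theta(t^p)$ for some even $p$ with $2 \leq p < m$. Then there are $c, C > 0$ with $ct^p \leq f(t) \leq Ct^p$ for all $t \in \ZZ$. Let $k = \lceil 2^p(1+C/c) \rceil$. Given $d$ and $n$, colour $x \in \ZZ^n$ by the residue of $\lfloor \phi(x) \rfloor$ modulo $k$, where
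$$\phi(x) = \frac{2^p C}{p!\, d} \sum_{i=1}^n x_i^p.$$
If $|v|_f = d$, then
$$\sum_{j=0}^p (-1)^j \binom{p}{j} \phi(x+jv) = \frac{2^pC}{d} \sum_{i=1}^n v_i^p \in [2^p, 2^pC/c].$$
Replacing $\phi$ by $\lfloor \phi \rfloor$ changes the left-hand side by less than $2^p$ and so gives an integer in $(0,k)$. Hence, $x, x+v, \dots, x+pv$ do not all have the same colour. As $k$ is independent of $d$ and $n$, the gauge $f$ is not $m$-Ramsey.

\subsection{One tuple with two costs}

From now on, we assume that there is no such $p$ and use the notation of Section~\ref{sec:free}. The main step is the following lemma.

\begin{lemma} \label{lem:key}
For every natural number $R$, there is a tuple with two costs $w$ and $w'$ such that $w' > Rw$.
\end{lemma}

Let us first see why this suffices. Given $k$, the Hales--Jewett theorem~\cite{HJ} provides $R$ such that every $k$-colouring of $\{0, \dots, m-1\}^R$ contains a monochromatic combinatorial line. Take a tuple $g$ with costs $w' > Rw$ and set $N = R!\,(w'-w)$ and $d = Nw'$. For each $1 \leq t \leq R$, the number $i = R!\,w'(t-1)/t$ is an integer in $[0,N]$, so the tuple $z = g^N$ has cost
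$$iw + (N-i)w' = d/t.$$
Given a $k$-colouring of $F$, assign to the word $(j_1, \dots, j_R)$ the colour of $z(j_1) \cdots z(j_R)$. A monochromatic line with $t$ active coordinates yields a monochromatic tuple which is a product of constants and $t$ copies of $z$. This tuple has cost $d$, so $f$ is $m$-Ramsey by Lemma~\ref{lem:transfer}.

\subsection{Rearrangements}

We first prove the version of Lemma~\ref{lem:key} in which the generators commute. Let $Q = (m-1)!$.

\begin{lemma} \label{lem:lists}
For every natural number $R$, there are $L \geq 2$ and multiples $a_i, b_i, a_i', b_i'$ of $Q$, $1 \leq i \leq L$, such that $\sum_i f(b_i') > R \sum_i f(b_i)$ and, for each $0 \leq j < m$, the list $(a_i + jb_i)_i$ is a rearrangement of $(a_i' + jb_i')_i$.
\end{lemma}

\begin{proof}
Consider the inequalities
\begin{equation} \label{eq:sandwich}
f(Qt) \leq \psi(t) \leq R f(Qt), \qquad t \in \ZZ,
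\end{equation}
where $\psi$ is an unknown real polynomial of degree less than $m$. A solution would vanish at $0$ and be positive at all other integers, so it would have even degree $p \geq 2$. By the monotonicity of $f$, we would then have $f(t) = \Theta(t^p)$, contrary to assumption. Since the inequalities for any $m$ values of $t$ confine $\psi$ to a compact set, some finite part of~\eqref{eq:sandwich} already has no solution. By Farkas' lemma, there are non-negative integers $\lambda_t$ and $\mu_t$, only finitely many of them non-zero, such that
$$\sum_t (\mu_t - \lambda_t)\, t^s = 0 \quad (0 \leq s < m) \qquad \text{and} \qquad \sum_t \lambda_t f(Qt) > R \sum_t \mu_t f(Qt).$$

The first condition says that $D(Y) = \sum_t (\mu_t - \lambda_t) Y^t$ equals $(Y-1)^m E(Y)$ for some $E \in \ZZ[Y^{\pm 1}]$. Setting $X = 1$, we see that
$$E(Y) \prod_{j=0}^{m-1} (Y - X^j) = D(Y) + (X-1)H(X,Y)$$
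for some $H \in \ZZ[X, Y^{\pm 1}]$. For every $T \geq 1$, the Laurent polynomial
$$(1 + X + \dots + X^{T-1}) D(Y) + (X^T - 1) H(X,Y)$$
therefore vanishes under each of the substitutions $Y = X^j$, $0 \leq j < m$. Expand it, without cancelling, as $\sum_i X^{a_i}Y^{b_i} - \sum_i X^{a_i'}Y^{b_i'}$. The vanishing means that the two sums have the same length and that the required rearrangements exist. The list $(b_i)$ consists of $T\mu_t$ copies of each $t$ and the list $(b_i')$ of $T\lambda_t$ copies of each $t$, together in both cases with some further terms which do not depend on $T$. The result follows on taking $T$ large and multiplying all of $a_i, b_i, a_i', b_i'$ by $Q$.
\end{proof}

\subsection{Correcting a single entry}

To cope with the fact that the generators do not commute, we need two more lemmas. The first is a variant of Mal'cev's identities for nilpotent semigroups~\cite{Mal}.

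\begin{lemma} \label{lem:word}
For any finite set of pairs $(g,g') \in F^2$, there is a word $W(X,Y)$ such that $W(g,g') = W(g',g)$ for each of these pairs. This word begins with $X$ and is a product of elements of $F$ and an equal number of copies of $X$ and $Y$.
\end{lemma}

\begin{proof}
Start from $W = XY$ and deal with the pairs one at a time. For the pair $(g,g')$, replace $W(X,Y)$ by $W(X,Y)\,c\,W(Y,X)$, where $c = W(g,g')^{-1}$. The new word takes the value $W(g',g)$ at both $(g,g')$ and $(g',g)$ and it remains symmetric at all earlier pairs.
\end{proof}

Let $F_1$ be the subgroup of $F$ generated by the elements $h_a h_0^{-1}$ with $Q \mid a$ and let $F_{s+1} = [F_s, F_1]$ be the terms of its lower central series. Write $e_j(\gamma)$ for the tuple whose $j$th entry is $\gamma$ and whose other entries are $1$. The next proof uses a familiar commutator argument for subgroups of direct products (see, for example,~\cite{BHMS}).

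\begin{lemma} \label{lem:correct}
If $\gamma \in F_{m-1}$ and $0 \leq j < m$, then $e_j(\gamma) = uv^{-1}$ for some tuples $u$ and $v$ which each have a cost.
\end{lemma}

\begin{proof}
Let $M$ be the monoid of tuples which have a cost. Given $u, v \in M$, Lemma~\ref{lem:word} applied to the pairs $(u(i), v(i))$ gives $W(u,v) = W(v,u)$, which is an equation of the form $uu' = vv'$ with $u', v' \in M$. Thus, $M^{-1}M \subseteq MM^{-1}$ and so $K = MM^{-1}$ is a group.

Let $i \neq j$. If $Q \mid a$, then $b = a/(j-i)$ is an integer and $P(-ib,b)h_0^{-1}$ has $i$th entry $1$ and $j$th entry $h_ah_0^{-1}$. It follows that, for every $\gamma_i \in F_1$, the group $K$ contains a tuple with $i$th entry $1$ and $j$th entry $\gamma_i$. Choose such a tuple for each of the $m-1$ indices $i \neq j$ and take their iterated commutator. The result is $e_j(\gamma)$, where $\gamma$ is the iterated commutator of the $\gamma_i$, and these commutators generate $F_{m-1}$.
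\end{proof}

\subsection{Averaging}

We can now prove the main lemma.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take the lists from Lemma~\ref{lem:lists} and set $B = \sum_i f(b_i)$ and $B' = \sum_i f(b_i')$, so that $B' > RB$. Let $x_i = P(a_i,b_i)h_0^{-1}$ and $y_i = P(a_i',b_i')h_0^{-1}$. These tuples have entries in $F_1$ and there are elements $\pi_0, \dots, \pi_{m-1}$ of the symmetric group $G = S_L$ with $x_i(j) = y_{\pi_j(i)}(j)$ for all $i$ and $j$.

Say that two families of tuples $(x_\sigma)_{\sigma \in G}$ and $(y_\sigma)_{\sigma \in G}$ are \emph{$N$-linked} if each $x_\sigma$ has cost $NB$, each $y_\sigma$ has cost $NB'$ and
$$x_\sigma(j) = y_{\pi_j\sigma}(j) \quad \text{for all } \sigma \text{ and } j.$$
The families $x_\sigma = x_{\sigma(1)} \cdots x_{\sigma(L)}$ and $y_\sigma = y_{\sigma(1)} \cdots y_{\sigma(L)}$ are $1$-linked. Furthermore, for any $\tau_1, \dots, \tau_r \in G$ and $c_0, \dots, c_r \in F$, the substitution
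\begin{equation} \label{eq:subst}
x'_\sigma = c_0 x_{\sigma\tau_1} c_1 \cdots x_{\sigma\tau_r} c_r, \qquad y'_\sigma = c_0 y_{\sigma\tau_1} c_1 \cdots y_{\sigma\tau_r} c_r
\end{equation}
turns $N$-linked families into $rN$-linked families. We will use it in two different ways.

First, we arrange that, for each $j$, the elements $y_\sigma(j)$ lie in $F_1$ and are all congruent modulo $F_{m-1}$. At the outset, they are congruent modulo $F_2$. Suppose that they are congruent modulo $F_s$, so that $y_\sigma(j) = g_j z_{\sigma,j}$ with $g_j \in F_1$ and $z_{\sigma,j} \in F_s$. Apply~\eqref{eq:subst} with trivial constants and with $\tau_1, \dots, \tau_r$ an enumeration of $G$. Since $F_s/F_{s+1}$ is central in $F_1/F_{s+1}$,
$$y'_\sigma(j) \equiv g_j^{|G|} \prod_{\tau \in G} z_{\tau,j} \pmod{F_{s+1}},$$
which is independent of $\sigma$. After $m-3$ such steps, the finite symmetric set
$$\Gamma = \{y_\sigma(j)^{-1} y_\tau(j) : \sigma, \tau \in G, \ 0 \leq j < m\}$$
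lies in $F_{m-1}$. We keep this set fixed from now on. By Lemma~\ref{lem:correct}, there is $C > 0$ such that every $e_j(\gamma)$ with $\gamma \in \Gamma$ equals $uv^{-1}$ for some $u$ and $v$ of cost at most $C$. Conjugating $u$ and $v$ by a constant shows that the same holds when $\gamma$ is any conjugate in $F$ of an element of $\Gamma$. We call the tuples $e_j(\gamma)$ of this kind \emph{errors} and note that a conjugate of an error by any tuple is again an error.

Second, we make the number of errors small compared to $N$. For $g, g' \in F$, let $\dist(g,g')$ be the least number of conjugates of elements of $\Gamma$ with product $g^{-1}g'$, or $\infty$ if there is no such product. This is an extended metric on $F$ which is invariant under multiplication on both sides. For each transposition $\tau \in G$, let
$$\Delta_\tau = \sum_{j=0}^{m-1} \sum_{\sigma \in G} \dist\big(y_\sigma(j), y_{\sigma\tau}(j)\big)$$
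and let $\Delta$ be the sum of $\Delta_\tau$ over all transpositions, which is finite by the choice of $\Gamma$. Pick $\tau$ with $\Delta_\tau \geq \Delta/\binom{L}{2}$. Let $W$ be the word given by Lemma~\ref{lem:word} for all the pairs $(y_\sigma(j), y_{\sigma\tau}(j))$ and suppose that it contains $r$ copies of each variable. The families
$$x'_\sigma = W(x_\sigma, x_{\sigma\tau}), \qquad y'_\sigma = W(y_\sigma, y_{\sigma\tau})$$
are $2rN$-linked by~\eqref{eq:subst}. They satisfy $y'_{\sigma\tau} = y'_\sigma$, so $\Delta'_\tau = 0$, where primes denote the quantities for the new families. For any other transposition $\rho$, the invariance of the metric gives
$$\dist\big(y'_\sigma(j), y'_{\sigma\rho}(j)\big) \leq r \dist\big(y_\sigma(j), y_{\sigma\rho}(j)\big) + r \dist\big(y_{\sigma\tau}(j), y_{\sigma\rho\tau}(j)\big),$$
so that $\Delta'_\rho \leq r\Delta_\rho + r\Delta_{\tau\rho\tau}$. Summing over all $\rho \neq \tau$, we obtain
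$$\frac{\Delta'}{2rN} \leq \frac{\Delta - \Delta_\tau}{N} \leq \left(1 - \binom{L}{2}^{-1}\right) \frac{\Delta}{N}.$$
By repeating this step, we may make $\Delta/N$ as small as we please. In particular, we may assume that
\begin{equation} \label{eq:ratio}
NB' > R(NB + C\Delta).
\end{equation}

It remains to remove the errors. Let $x$ and $y$ be the members of our two families indexed by the identity of $G$. Joining the identity to $\pi_j$ by a shortest sequence of transpositions and using the triangle inequality, we see that
$$\sum_{j=0}^{m-1} \dist\big(x(j), y(j)\big) = \sum_{j=0}^{m-1} \dist\big(y_{\pi_j}(j), y(j)\big) \leq \Delta.$$
Hence, $x^{-1}y$ is a product of at most $\Delta$ errors. If this product is non-empty, write it as $uv^{-1}z$, where $uv^{-1}$ is the first error, $u$ and $v$ have cost at most $C$ and $z$ is the product of the other errors. Then
$$(xu)^{-1}(yv) = v^{-1}zv,$$
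so replacing $x$ and $y$ by $xu$ and $yv$ reduces the number of errors by one. After at most $\Delta$ replacements, $x$ and $y$ have become the same tuple. This tuple has one cost which is at most $NB + C\Delta$ and another which is at least $NB'$, so we are done by~\eqref{eq:ratio}.
\end{proof}

\subsection{Monochromatic grids}

Finally, we deduce Corollary~\ref{cor:ball} by the product argument of~\cite{EGMRSS}. Apply Theorem~\ref{thm:gauge} with $f(t) = |t|$ and $m = 2r+1$. By compactness, we may choose in turn finite sets $Y_i \subset \ZZ^{n_i}$ and natural numbers $d_i$, for $1 \leq i \leq t$, such that every colouring of $Y_i$ with $k^{|Y_1| \cdots |Y_{i-1}|}$ colours contains a monochromatic $m$-term progression with $\|v\|_1 = d_i$. Dilating $Y_i$ does not change its size, so we may assume that all the $d_i$ are equal to a single number $d$.

Given a $k$-colouring of $Y_1 \times \dots \times Y_t$, label each point of $Y_t$ by the colouring that it induces on $Y_1 \times \dots \times Y_{t-1}$. This label is constant on some $m$-term progression $P_t \subseteq Y_t$ whose difference has $\ell_1$ norm $d$. Repeating the argument with the common induced colouring, we find such a progression $P_i$ in each $Y_i$ with $P_1 \times \dots \times P_t$ monochromatic. This is a set of the required form in $\ZZ^{n_1 + \dots + n_t}$.

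\begin{thebibliography}{99}

\bibitem{BHMS}
M.~R. Bridson, J. Howie, C.~F. Miller III and H. Short, Subgroups of direct products of limit groups, \emph{Ann. of Math.} \textbf{170} (2009), 1447--1467.

\bibitem{CMP}
B. Cook, \'A. Magyar and M. Pramanik, A Roth-type theorem for dense subsets of $\RR^d$, \emph{Bull. Lond. Math. Soc.} \textbf{49} (2017), 676--689.

\bibitem{EGMRSS}
P. Erd\H{o}s, R.~L. Graham, P. Montgomery, B.~L. Rothschild, J. Spencer and E.~G. Straus, Euclidean Ramsey theorems. I, \emph{J. Combin. Theory Ser. A} \textbf{14} (1973), 341--363.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett, Regularity and positional games, \emph{Trans. Amer. Math. Soc.} \textbf{106} (1963), 222--229.

\bibitem{HS}
N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, second edition, De Gruyter, Berlin, 2012.

\bibitem{ILW}
M.-R. Ivan, I. Leader and M. Walters, Block sizes in the block sets conjecture, arXiv:2406.01459.

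\bibitem{KS}
A. Kupavskii and A. Sagdeev, All finite sets are Ramsey in the maximum norm, \emph{Forum Math. Sigma} \textbf{9} (2021), e55.

\bibitem{LRW}
I. Leader, P.~A. Russell and M. Walters, Transitive sets in Euclidean Ramsey theory, \emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 382--396.

\bibitem{Mal}
A.~I. Mal'cev, Nilpotent semigroups, \emph{Ivanov. Gos. Ped. Inst. U\v{c}. Zap. Fiz.-Mat. Nauki} \textbf{4} (1953), 107--111.

\bibitem{OAI}
OpenAI, A classification of finite Euclidean Ramsey configurations, preprint (2026), available at \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
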